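\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{{\rm Var}\,}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\qed}{\hfill{\rule[-.2mm]{3mm}{3mm}}}

\begin{document}

\title{\bf Gaussian Fields and Random Packing\\ via Independent Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let unit balls be packed sequentially at random, either in $\R^d$ with
finite Poisson input or on $\Z^d$ until saturation. Baryshnikov and
Yukich showed that the rescaled packing measures converge to white
noise, in infinite and in finite volume. We give a short proof that
treats all four cases together and uses only two-point correlations.
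One variance estimate shows that cutting the substrate into separately
packed pieces changes the fluctuations very little. It reduces the
problem to a sum of small independent random variables, and it also
disposes of the boundary.
\end{abstract}

\section{Introduction}

In Random Sequential Adsorption (RSA), open balls of unit radius are
offered one at a time, at random positions, to a $d$-dimensional
substrate. A ball is {\em packed} if it is disjoint from all balls
packed before it, and otherwise it is lost. In the lattice version the
centers are confined to $\Z^d$. Evans \cite{E} surveys the model and
its uses in physics and chemistry.

Dvoretzky and Robbins \cite{DR} proved that the number of balls packed
in a long interval is asymptotically normal. Central limit theorems in
every dimension are due to Penrose and Yukich \cite{PY02} for finite
input in the continuum, and to Penrose \cite{P02} for the lattice.
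Baryshnikov and Yukich \cite{BY03} went on to find the spatial
structure of the fluctuations. Our purpose is to give an elementary
proof of their two main theorems.

We keep their notation. The continuum input is a rate one Poisson
process on $\R^d\times[0,\tau]$, with $0<\tau<\infty$, whose points
record centers and arrival times. In the lattice input, the sites of
$\Z^d$ receive balls at the times of independent rate one Poisson
processes on $[0,\infty)$. Let $\nu_\tau(B)$ and $\mu(B)$ be the numbers
of packed centers in $B\subset\R^d$ in the two models. Let
$\nu_{\tau,A}(B)$ and $\mu_A(B)$ be the corresponding numbers when only
the balls centered in $A$ are offered. The rescaled {\em infinite
volume} and {\em finite volume} packing measures are
$$
\nu_{\tau,\lambda}(B):=\frac{\nu_\tau(\lambda B)-E\nu_\tau(\lambda B)}
{\lambda^{d/2}},
\qquad
\nu_{\tau,A,\lambda}(B):=\frac{\nu_{\tau,\lambda A}(\lambda B)
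-E\nu_{\tau,\lambda A}(\lambda B)}{\lambda^{d/2}},
$$
and $\mu_\lambda$, $\mu_{A,\lambda}$ are obtained from $\mu$, $\mu_A$ in
the same way.

A {\em test set} is, in the continuum model, any Borel set of finite
volume. In the lattice model it is any bounded Borel set whose boundary
has volume zero. Random fields $\xi_\lambda$ {\em converge to white
noise of intensity $C$} if, for all test sets $B_1,\ldots,B_k$, the
vector $\langle\xi_\lambda(B_1),\ldots,\xi_\lambda(B_k)\rangle$
converges in distribution as $\lambda\to\infty$ to a centered Gaussian
vector with covariances $C\,\vol(B_i\cap B_j)$. The limit is thus the
generalized Gaussian field with covariance kernel $C\delta(x-y)$.

\begin{theo}\label{main1} (Infinite volume packing measures)
Let $d\geq1$.

(i) (Continuum, Poisson input) For every $\tau\in(0,\infty)$ there is a
constant $C_{\nu,\tau}$ such that $\nu_{\tau,\lambda}$ converges to
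white noise of intensity $C_{\nu,\tau}$.

(ii) (Lattice, infinite input) There is a constant $C_\mu$ such that
$\mu_\lambda$ converges to white noise of intensity $C_\mu$.
\end{theo}

The finite volume measures are carried by $A$, so we test them on
subsets of $A$.

\begin{theo}\label{main2} (Finite volume packing measures)
Let $A\subset\R^d$ be a Borel set whose boundary has volume zero, for
instance a set with piecewise smooth boundary. On test sets contained
in $A$:

(i) (Continuum, Poisson input) $\nu_{\tau,A,\lambda}$ converges to
white noise of intensity $C_{\nu,\tau}$.

(ii) (Lattice, infinite input) $\mu_{A,\lambda}$ converges to white
noise of intensity $C_\mu$.
\end{theo}

{\em Remarks.} (i) The proof shows that the covariances converge as
well, and it yields the formula of \cite{BY03},
\begin{equation}\label{const}
C_{\nu,\tau}=r_1+\int_{\R^d}\bigl[r_2(0,x)-r_1^2\bigr]\,dx .
\end{equation}
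Here $r_1$ and $r_2$ are the one and two point correlation functions of
the packed centers. For $C_\mu$ the integral becomes a sum over $\Z^d$,
with $r_2(0,0):=0$. Section 5 shows that both constants are positive.

(ii) In \cite{BY03} the sets $B_i$ are simply called Borel sets. Finite
volume is needed for the limit to make sense, and on the lattice some
regularity is needed too. For integer $\lambda$, the dilates of
$[0,1]^d$ and of $\mathbb{Q}^d\cap[0,1]^d$ contain the same sites,
although the two sets have volumes $1$ and $0$. Since $C_\mu>0$, the
lattice statement cannot hold for both. For the unbounded closed null
set $B=\Z^d$, the count $\mu(\lambda B)$ even has infinite mean. Our
lattice test sets are those used in \cite{P05}. Their regularity serves
only to identify the covariance in Theorem \ref{main1} and to treat the
boundary in Theorem \ref{main2}; the normal limit in Proposition
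\ref{clt} does not require it.

(iii) The continuum model with $\tau=\infty$, left open in \cite{BY03},
was settled by Schreiber, Penrose and Yukich \cite{SPY}. We do not
treat it.

(iv) The proof in \cite{BY03} establishes exponential clustering of the
correlation functions of all orders and then appeals to the method of
moments. Later limit theorems for such random measures rest on
cumulants \cite{BY05,BYY}, on martingale differences \cite{P05}, on
Stein's method for dependency graphs \cite{PY05,P07}, or on
Malliavin--Stein bounds \cite{LSY,TY}. For a lattice packing model,
Coletti et al.\ \cite{CGRV} estimate mixing coefficients and apply
Bolthausen's central limit theorem.

The method closest to ours is that of Trinh \cite{Tr}, who compares a
Poisson functional on a large cube with a sum over independent
subcubes, in the tradition of Bernstein's blocks. He controls the error
by the Poincar\'e inequality. To use this for packing, one must prove
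stabilization and moment bounds for the total effect of inserting a
ball, and then pass from total counts to measures and to the lattice.
Here we only ask whether one given ball is packed. The two-point
calculation that identifies the limiting variance also bounds the
error, and the general limit theorems just listed are not needed.

(v) Several ingredients are known. The count of chains in Lemma
\ref{decay} is standard; see \cite{Ri,CGRV}. The way we localize the
two point function follows \cite{BY05,P07}, and averaging over shifts
of a grid is the device of Hochbaum and Maass \cite{HM}. In Section 4
of \cite{BY03}, a two-point estimate removes the boundary of
$\lambda A$ after the Gaussian limit has been proved. Our observation
is that such an estimate holds for an arbitrary partition of space
(Proposition \ref{two}), and that in this form it gives the Gaussian
limit itself.

\section{Related Models}

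The proofs use only two features of the packing rule. First, the fate
of an arrival is a fixed, translation invariant, measurable function of
its own data and of the data and fates of the earlier arrivals within a
fixed distance. Second, a unit cube contains a bounded number of the
particles being counted. The data may include i.i.d.\ marks.

Part (i) of each theorem therefore holds, with the same proof, for
every continuum model with finite Poisson input having these features.
Among the variants in \cite{BY03}, this covers random shapes with inner
and outer radii bounded away from $0$ and $\infty$, counts of packed
particles of a given type, and desorption after i.i.d.\ lifetimes. We
make no claim about the other variants discussed there.

\section{Auxiliary Results}

We first put the two models on the same footing. In the continuum, let
$V:=\R^d$ and let $m$ be $\tau$ times Lebesgue measure. The centers form
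a Poisson process $\eta$ with intensity measure $m$. On the lattice,
let $V:=\eta:=\Z^d$, let $m$ be counting measure, and put $\tau:=1$.
Only the first arrival at a site can be packed, so we ignore the later
ones. After an increasing change of time, in both models the points
$x\in\eta$ carry i.i.d.\ times $t_x$, uniform on $[0,1]$, and the inputs
in disjoint regions are independent.

For $x_1,\ldots,x_n\in V$, let $P_{x_1,\ldots,x_n}$ and
$E_{x_1,\ldots,x_n}$ refer to the input in which those $x_i$ not already
present are adjoined to $\eta$, with independent uniform times. In
particular $P_{x,x}=P_x$. For measurable $F\geq0$,
\begin{equation}\label{mecke}
E\sum F(x_1,\ldots,x_n;\eta)
=\int E_{x_1,\ldots,x_n}F(x_1,\ldots,x_n;\eta)\,m(dx_1)\cdots m(dx_n),
\end{equation}
where the sum runs over $n$-tuples of distinct points of $\eta$, the
integral runs over $n$-tuples of distinct points of $V$, and $F$ may
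depend on the times. In the continuum this is the Mecke formula
\cite[Theorem 4.4]{LP}. On the lattice it is trivial.

Let $U(x,r)$ be the open ball with center $x$ and radius $r$, and put
$v:=m(U(0,2))$. The letter $K$ denotes finite constants depending only
on $d$ and $\tau$.

\subsection{Exponential Decay}

Write $y\to x$ if $|x-y|<2$ and $t_y<t_x$. For a Borel set $D$ and
$x\in\eta\cap D$, let $\sigma_D(x)$ indicate that the ball at $x$ is
packed when only the balls centered in $D$ are offered. The packing
rule reads
\begin{equation}\label{rule}
\sigma_D(x)=\prod_{y\in\eta\cap D:\ y\to x}\bigl(1-\sigma_D(y)\bigr).
\end{equation}
We abbreviate $\sigma_{\R^d}$ to $\sigma$.

\begin{lemm}\label{decay}
Almost surely, (\ref{rule}) determines $\sigma_D$ for every $D$. If
$x,y\in V$ and $r\geq0$, and if $D$ and $D'$ contain $x$ and have the
same intersection with $U(x,r)$, then
$$
P_{x,y}[\sigma_D(x)\neq\sigma_{D'}(x)]\leq Ke^{-r}.
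$$
\end{lemm}

{\em Proof.} A {\em chain} of $n$ steps ending at $x$ is a sequence
$x_n\to\cdots\to x_1\to x_0=x$ in $\eta$. Under $P_{x,y}$, consider the
sequences of distinct points $x_0=x,x_1,\ldots,x_n$ of $\eta$ with
consecutive distances less than $2$. By (\ref{mecke}), their expected
number is at most $v^n+nv^{n-1}\leq(v+1)^n$, where the second term
accounts for those passing through $y$. The times decrease along such a
sequence with probability $1/(n+1)!$. Hence
\begin{equation}\label{chain}
P_{x,y}[\text{some chain of $n$ steps ends at $x$}]
\leq\frac{(v+1)^n}{n!}\leq e^{(v+1)e^2}e^{-2n}.
\end{equation}

So the set $G(x)$ of points on chains ending at $x$ is a.s.\ finite. By
(\ref{mecke}), this holds a.s.\ for all $x\in\eta$ at once. The rule
(\ref{rule}) then determines $\sigma_D(x)$: it is found by packing the
finite set $G(x)\cap D$ in order of time. If
$\sigma_D(x)\neq\sigma_{D'}(x)$, then $G(x)$ is not contained in
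$U(x,r)$, so a chain of $\lceil r/2\rceil$ steps ends at $x$. Now apply
(\ref{chain}). \qed

\subsection{Correlation Functions}

For a bounded, $m$-integrable function $g$ on $V$, put
$$
\nu_D(g):=\sum_{x\in\eta\cap D}g(x)\sigma_D(x),
\qquad \nu(g):=\nu_{\R^d}(g).
$$
Let $\Pi$ be a countable Borel partition of $\R^d$, and let $\Pi(x)$ be
the part containing $x$. Packing each part separately gives
$$
\nu^\Pi(g):=\sum_{D\in\Pi}\nu_D(g)
=\sum_{x\in\eta}g(x)\sigma_{\Pi(x)}(x),
$$
and {\em the terms $\nu_D(g)$, $D\in\Pi$, are independent}. All these
sums are dominated by $\sum_{x\in\eta}|g(x)|$, which has a finite second
moment by (\ref{mecke}). Let
$$
\rho_\Pi(x):=\dist\bigl(x,\R^d\setminus\Pi(x)\bigr)
$$
be the distance from $x$ to the nearest wall. Finally, put
$$
p:=E_0\sigma(0),\qquad
c(u):=1_{\{u\neq0\}}E_{0,u}[\sigma(0)\sigma(u)]-p^2 .
$$
By (\ref{mecke}), the correlation functions of the packed centers
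satisfy $r_1=\tau p$ and $r_2(0,u)-r_1^2=\tau^2c(u)$.

\begin{prop}\label{two}
We have $|c(u)|\leq Ke^{-|u|/2}$ and
\begin{equation}\label{var}
\Var\nu(g)=p\int g^2\,dm+\iint g(x)g(x+u)\,c(u)\,m(dx)\,m(du).
\end{equation}
Moreover, for every partition $\Pi$,
\begin{equation}\label{wall}
\Var\bigl[\nu(g)-\nu^\Pi(g)\bigr]
\leq K\int g(x)^2e^{-\rho_\Pi(x)/2}\,m(dx).
\end{equation}
\end{prop}

{\em Proof.} Let $s(x)$ stand either for $\sigma(x)$ or for
$\sigma(x)-\sigma_{\Pi(x)}(x)$, so that $|s|\leq1$. By (\ref{mecke})
with $n=1,2$,
\begin{equation}\label{vars}
\Var\sum_{x\in\eta}g(x)s(x)
=\int g(x)^2E_x[s(x)^2]\,m(dx)
+\iint g(x)g(y)c_s(x,y)\,m(dx)\,m(dy),
\end{equation}
where
$$
c_s(x,y):=1_{\{x\neq y\}}E_{x,y}[s(x)s(y)]-E_x[s(x)]\,E_y[s(y)].
$$

Given $x\neq y$, put $r:=|x-y|/2$. Recompute $s(x)$ using only the
arrivals in $U(x,r)$, and $s(y)$ using only those in $U(y,r)$. These
balls are disjoint. So under $P_{x,y}$ the two new variables are
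independent, with the same laws as under $P_x$ and $P_y$, and
substituting them into $c_s(x,y)$ gives zero. By Lemma \ref{decay},
each new variable differs from the old one with probability at most
$Ke^{-r}$, under each of the laws involved. Therefore
\begin{equation}\label{far}
|c_s(x,y)|\leq Ke^{-|x-y|/2},
\end{equation}
a bound which is trivial for $x=y$. For $s=\sigma$, translation
invariance gives $c_s(x,y)=c(y-x)$, and the first two assertions
follow.

Now let $s(x)=\sigma(x)-\sigma_{\Pi(x)}(x)$. Since $\Pi(x)$ contains
$U(x,\rho_\Pi(x))$, Lemma \ref{decay} gives
$E_{x,y}|s(x)|\leq Ke^{-\rho_\Pi(x)}$ for all $y$, including $y=x$. This
bounds the first term of (\ref{vars}) as required, and it shows that
$|c_s(x,y)|\leq Ke^{-\rho_\Pi(x)}$. The geometric mean of this bound and
(\ref{far}) is
$$
|c_s(x,y)|\leq Ke^{-\rho_\Pi(x)/2}e^{-|x-y|/4}.
$$
As $c_s$ is symmetric and $2|g(x)g(y)|\leq g(x)^2+g(y)^2$, the second
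term of (\ref{vars}) is at most
$\iint g(x)^2|c_s(x,y)|\,m(dx)\,m(dy)$. Integrating over $y$ gives
(\ref{wall}). \qed

\subsection{Process of Packed Points}

\begin{prop}\label{clt} (Gaussian limit)
Let $g_\lambda$ be bounded, $m$-integrable functions such that
$\int g_\lambda^2\,dm$ stays bounded,
$\varepsilon_\lambda:=\sup|g_\lambda|\to0$, and
$\Var\nu(g_\lambda)\to w$ as $\lambda\to\infty$. Then
$\nu(g_\lambda)-E\nu(g_\lambda)$ converges in distribution to the
centered normal law with variance $w$.
\end{prop}

{\em Proof.} We may assume $0<\varepsilon_\lambda\leq1$. Tile $\R^d$ by
half-open cubes of side $L:=\varepsilon_\lambda^{-1/(2d)}$, and shift the
tiling by a uniform vector in $[0,L)^d$. The distance from a fixed $x$
to each of the $2d$ faces of its cube is uniform on $[0,L]$. Hence the
average of $e^{-\rho_\Pi(x)/2}$ over the shift is at most $4d/L$. By
(\ref{wall}) and Fubini's theorem, we can fix a shift for which
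\begin{equation}\label{close}
\Var\bigl[\nu(g_\lambda)-\nu^\Pi(g_\lambda)\bigr]
\leq\frac{K}{L}\int g_\lambda^2\,dm\longrightarrow0 .
\end{equation}
It is thus enough to find the limit law of
$$
\nu^\Pi(g_\lambda)-E\nu^\Pi(g_\lambda)=\sum_{Q\in\Pi}Y_Q,
\qquad Y_Q:=\nu_Q(g_\lambda)-E\nu_Q(g_\lambda).
$$
The $Y_Q$ are independent, and $w_\lambda:=\sum_QEY_Q^2\to w$ by
(\ref{close}). Packed balls are disjoint, so a cube contains at most
$KL^d$ packed centers, and
$|Y_Q|\leq b:=KL^d\varepsilon_\lambda=K\varepsilon_\lambda^{1/2}\to0$.
This is the simplest case of Lindeberg's theorem: for real $\theta$,
Taylor's formula gives
$$
\Bigl|Ee^{i\theta\sum_QY_Q}-e^{-\theta^2w_\lambda/2}\Bigr|
\leq\sum_Q\Bigl|Ee^{i\theta Y_Q}-e^{-\theta^2EY_Q^2/2}\Bigr|
\leq\Bigl(\frac{|\theta|^3b}{6}+\frac{\theta^4b^2}{8}\Bigr)w_\lambda ,
$$
which tends to zero. \qed

\vskip.3cm

{\em Proof of Theorem \ref{main1}.} Given test sets $B_1,\ldots,B_k$
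and real numbers $a_1,\ldots,a_k$, put
$$
f:=\sum_ia_i1_{B_i},\qquad g_\lambda(x):=\lambda^{-d/2}f(x/\lambda).
$$
Then $\nu(g_\lambda)-E\nu(g_\lambda)$ is
$\sum_ia_i\nu_{\tau,\lambda}(B_i)$ in the continuum and
$\sum_ia_i\mu_\lambda(B_i)$ on the lattice. For $y\in\R^d$, let
$y_\lambda:=y$ in the continuum and
$y_\lambda:=\lfloor\lambda y\rfloor/\lambda$, coordinatewise, on the
lattice. For each $u\in V$,
$$
J_\lambda(u):=\int g_\lambda(x)g_\lambda(x+u)\,m(dx)
=\tau\int f(y_\lambda)f(y_\lambda+u/\lambda)\,dy
\longrightarrow\tau\int f^2\,dy .
$$
In the continuum this is the continuity of translation in $L^2$. On the
lattice it is bounded convergence, since $f$ is bounded, has bounded
support, and is continuous almost everywhere. By Cauchy--Schwarz,
$|J_\lambda(u)|\leq J_\lambda(0)$. So (\ref{var}) and dominated
convergence give
$$
\Var\nu(g_\lambda)\longrightarrow C\int f^2\,dy,
\qquad C:=\tau\Bigl(p+\int c\,dm\Bigr),
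$$
and $C$ is the constant in (\ref{const}). By Proposition \ref{clt},
$\nu(g_\lambda)-E\nu(g_\lambda)$ is asymptotically normal with variance
$C\sum_{i,j}a_ia_j\vol(B_i\cap B_j)$. The Cram\'er--Wold device
completes the proof. \qed

\section{Proof of Theorem \ref{main2}}

Define $f$ and $g_\lambda$ as above, now with $B_i\subset A$, and take
$\Pi:=\{\lambda A,\ \R^d\setminus\lambda A\}$. Since $g_\lambda$
vanishes outside $\lambda A$, we have
$\nu^\Pi(g_\lambda)=\nu_{\lambda A}(g_\lambda)$. Also
$\rho_\Pi(x)\geq\lambda\,\dist(x/\lambda,\partial A)$. So (\ref{wall})
gives
$$
\Var\bigl[\nu(g_\lambda)-\nu_{\lambda A}(g_\lambda)\bigr]
\leq K\int f(y_\lambda)^2e^{-\lambda\,\dist(y_\lambda,\partial A)/2}\,dy .
$$
The integrand tends to zero for every $y$ outside the closed null set
$\partial A$. It is dominated by $f^2$ in the continuum, and by a
bounded function with bounded support on the lattice. Hence the
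variance tends to zero. The centered finite and infinite volume sums
thus differ by a term tending to zero in $L^2$, and Theorem \ref{main2}
follows from Theorem \ref{main1}. \qed

\section{Positivity of the Limiting Variance}

This section is not used in the proofs above. It justifies the
assertions about positivity in Remarks (i) and (ii). Let $N$ be the
number of balls packed when only those centered in $[0,\lambda)^d$ are
offered. By Section 4, $\lambda^{-d}\Var N$ tends to $C_{\nu,\tau}$ or
$C_\mu$.

\begin{prop}
We have $C_{\nu,\tau}\geq\tau e^{-2v}$ and $C_\mu>0$.
\end{prop}

{\em Proof.} In the continuum, the number $M$ of arrivals in the cube
is Poisson with mean $a:=\tau\lambda^d$, and we may assume $a>v$. Put
$h(k):=E[N\,|\,M=k]$. Then $h(k+1)-h(k)$ is the probability that the
last of $k+1$ uniform arrivals is packed, which is at least
$(1-v/a)^k$. Hence
$$
\Cov(N,M)=aE[h(M+1)-h(M)]\geq ae^{-v}.
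$$
Since $\Var M=a$, Cauchy--Schwarz gives $\Var N\geq ae^{-2v}$.

On the lattice we use a shielding argument, as in \cite{P02,CGRV}. The
sites $0$, $\pm3e_1$ and $\pm e_1\pm2e_j$, $2\leq j\leq d$, have mutual
distances at least $2$. Extend them to a maximal set $I\subset\Z^d$
with this property. Let $H$ be the set of sites at distance at least
$2$ from $I\setminus\{0\}$. Then $0\in H$, and $H\subset U(0,2)$ by
maximality. Moreover $e_1\in H$. Indeed, a site $x\neq0$ with
$|x-e_1|<2$ cannot belong to $I$: its distance is less than $2$ from
$0$ if $x_1=0$ or $x=e_1$, from $3e_1$ if $x_1=2$, and from
$e_1\pm2e_j$ if $x_1=1$ and $x_j=\pm1$ for some $j\geq2$. Likewise
$-e_1\in H$. So if $H$ alone is packed in random order, the number of
packed sites has a variance $\kappa>0$. It equals one if $0$ comes
first, and it is at least two if $e_1$ and $-e_1$ come first.

Let $S:=(I\setminus\{0\})\cap U(0,6)$. Call $z\in16\Z^d$ {\em good} if
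$U(z,8)\subset[0,\lambda)^d$ and the sites of $z+S$ arrive before all
other sites of $U(z,8)$. The expected number of good sites is at least
a positive multiple of $\lambda^d$ for large $\lambda$. If $z$ is good,
then $z+S$ is packed and blocks every site outside $z+H$ at distance
less than $2$ from $z+H$. Thus $z+H$ is packed in isolation. Condition
on the whole input except the order of arrival within the sets $z+H$
with $z$ good. These orders are independent and uniform, and each
affects only its own set. The conditional variance of $N$ is therefore
$\kappa$ times the number of good sites, whence $C_\mu>0$. \qed

\end{document}
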